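# Integrality of framing by clock and shift matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz, Vologodsky and Walcher proved that framing preserves 2-functions with coefficients in a number field. We give a short proof that needs no $p$-adic estimates and treats all primes alike. The theorem comes down to the divisibility of certain numbers by $k^2$. We show that the quotients are dimensions of eigenspaces of the group $(\mathbb Z/k)^2$, acting through clock and shift matrices. The same argument gives the several-variable theorem, including the case $p=2$ that their paper left open.

## 1. The theorem

Let $K$ be a number field, and let $\mathfrak p$ be a prime of $K$ over a rational prime $p$ that is unramified in $K$. Let $F=K_{\mathfrak p}$ be the completion, $\mathcal O$ its ring of integers, and $\varphi$ its Frobenius automorphism. Extend $\varphi$ to $F[[z]]$ by $\varphi(z)=z^p$, and put
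$$
\mathcal L_{\mathfrak p}=\{\,W\in zF[[z]]\;:\;W-p^{-2}\varphi(W)\in\mathcal O[[z]]\,\}.
$$
A series $W\in zK[[z]]$ is a **2-function** if it lies in $\mathcal L_{\mathfrak p}$ for every such $\mathfrak p$. The model is $\operatorname{Li}_2(z)=\sum_{n\ge1}z^n/n^2$.

For a series $W$ without constant term, over any $\mathbb Q$-algebra, put
$$
Y=\exp\Bigl(-z\frac{dW}{dz}\Bigr),\qquad u=-zY(z),
$$
and write the inverse series as $z=-u\widetilde Y(u)$. The **framing** of $W$ is the series $\widetilde W(u)$ without constant term such that
$$
u\frac{d\widetilde W}{du}=-\log\widetilde Y(u)=\log Y(z).
$$

**Theorem A** (integrality of framing, [SVW2, Theorem 8]). *If $W\in\mathcal L_{\mathfrak p}$, then $\widetilde W\in\mathcal L_{\mathfrak p}$. In particular, the framing of a 2-function is a 2-function.*

This is the result that [SVW2] calls its main theorem. The second part of that paper, on algebraic cycles, is logically independent and is not treated here.

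### Earlier work

* For $K=\mathbb Q$, Theorem A is equivalent to Reineke's earlier duality for Euler products [R1, Theorem 5.1]. He uses Lagrange inversion to reach a Möbius sum of products of binomial coefficients. He proves its divisibility using Kummer's theorem, Jacobsthal's congruence and a case analysis of valuations.
* Kontsevich and Soibelman proved a quantum counterpart, in several variables and over $\lambda$-rings [KS, Theorem 9]. The related Donaldson–Thomas invariants of symmetric quivers are known to be dimensions of vector spaces, by work of Efimov [E] and others; see the survey [R2].
* A $K$-theoretic proof for $K=\mathbb Q$ and odd $p$ is sketched in [SVW1].
* The proof for number fields [SVW2, §3] uses Lagrange inversion, Dwork's lemma, estimates for the terms of a $p$-adic exponential, and integration by parts. It needs two further arguments at $p=2$, according to the parity of the index. Müller [M] extends this method to fractional framings.

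### What is new

The new step is Lemma 1. It replaces all the congruence arguments by one trace computation in which no prime appears. The resulting proof uses neither Dwork's lemma nor any congruence for binomial coefficients, and it has no case distinctions. It also exhibits the integers in question as dimensions of explicit eigenspaces.

The coefficient formula in Lemma 2 is the usual Lagrange inversion step, as in [R1, Proposition 5.4] and [SVW2]. Traces of finite Heisenberg groups on symmetric powers were computed by Oprea [O] in order to split Verlinde bundles on elliptic curves. Lemma 1 is a computation of that kind. To my knowledge, it has not been applied to framing before.

Section 2 is the whole proof of Theorem A. Section 3 gives two complements that are not needed for it.

## 2. The proof

Fix positive integers $d_1,\dots,d_r$. For a nonzero vector $m\in\mathbb Z_{\ge0}^r$, put $|m|=\sum_j d_jm_j$. Write $e\mid m$ if $e$ divides every $m_j$; then $e$ also divides $|m|$. Let $[t^n]$ denote the coefficient of $t^n$, and let $\mu$ be the Möbius function. Define
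$$
A(m)=\prod_{j=1}^r\,[t^{m_j}]\,(1-t)^{-d_j|m|},
\qquad
N(m)=\frac1{|m|^2}\sum_{e\mid m}\mu(e)\,(-1)^{|m|-|m|/e}A(m/e).
\tag{1}
$$

### 2.1. Clock and shift

**Lemma 1.** *$N(m)$ is a nonnegative integer.*

*Proof.* Put $k=|m|$ and $\omega=\exp(2\pi i/k)$. For each $d\ge1$, let $V_d$ be the complex vector space with basis $v_s$, $s\in\mathbb Z/dk$. Define the shift and the clock on $V_d$ by
$$
Sv_s=v_{s+d},\qquad Cv_s=\omega^sv_s .
$$
Then $S^k=C^k=1$ and $CS=\omega^dSC$. Moreover,
$$
\operatorname{tr}(S^aC^b\mid V_d)=0\quad\text{unless } a\equiv b\equiv0 \pmod k. \tag{2}
$$
Indeed, the diagonal is zero if $k\nmid a$, and otherwise the trace is $\sum_s\omega^{bs}$.

A family of invertible operators, one on each $V_d$, acts on
$$
M=(\Lambda^kV_1)^*\otimes\bigotimes_{j=1}^r\operatorname{Sym}^{m_j}V_{d_j}.
$$
For any $\eta\in\mathbb C^\times$, the family of scalars $\eta^d$ acts on $M$ as $\eta^{-k+\sum d_jm_j}=1$. Taking $\eta=\omega$, we see that $S$ and $C$ commute on $M$. Thus $M$ is a representation of $G=(\mathbb Z/k)^2$.

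We compute its character. Let $(a,b)\in G$ have order $e$. On $V_d$ we have
$$
(S^aC^b)^n=\omega^{dab\,n(n-1)/2}\,S^{na}C^{nb}.
$$
Choose $\eta$ with $\eta^e=\omega^{ab\,e(e-1)/2}$, and put $U=\eta^{-d}S^aC^b$ on $V_d$. Then $U^e=1$, and (2) gives $\operatorname{tr}U^n=0$ for $0<n<e$. So each $e$-th root of unity is an eigenvalue of $U$ with the same multiplicity $dk/e$. Consequently
$$
\sum_{n\ge0}\operatorname{tr}(U\mid\operatorname{Sym}^nV_d)\,t^n=(1-t^e)^{-dk/e},
\qquad
\det(U\mid V_1)=(-1)^{k-k/e}.
$$
Since $U$ and $S^aC^b$ act identically on $M$, we obtain
$$
\operatorname{tr}(S^aC^b\mid M)=(-1)^{k-k/e}A(m/e), \tag{3}
$$
where $A(m/e)$ means $0$ if $e\nmid m$.

For $e\mid k$, the sum of $\omega^{-a}$ over the elements $(a,b)\in G$ killed by $e$ is $1$ if $e=1$, and $0$ otherwise. By Möbius inversion, the sum over the elements of order exactly $e$ is $\mu(e)$. Orthogonality of characters and (3) now give
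$$
\dim\{w\in M: Sw=\omega w,\ Cw=w\}
=\frac1{k^2}\sum_{(a,b)\in G}\omega^{-a}\operatorname{tr}(S^aC^b\mid M)=N(m).\qquad\blacksquare
$$

### 2.2. Framing a sum of dilogarithms

For any $W$ and any $k\ge1$, invariance of the formal residue under change of variable gives
$$
k^2\,[u^k]\widetilde W=\operatorname{Res}\,u^{-k}\,\frac{dY}{Y}
=\operatorname{Res}\,u^{-k}\Bigl(\frac{du}u-\frac{dz}z\Bigr)
=(-1)^{k-1}[z^k]\,Y^{-k}. \tag{4}
$$

**Lemma 2.** *Let $x_1,\dots,x_r$ be indeterminates, and write $x^m=\prod_j x_j^{m_j}$. The framing of $W=\sum_j\operatorname{Li}_2(x_jz^{d_j})$ is*
$$
\widetilde W=\sum_{m\ne0}(-1)^{|m|-1}N(m)\operatorname{Li}_2\bigl(x^mu^{|m|}\bigr). \tag{5}
$$

*Proof.* Here $Y=\prod_j(1-x_jz^{d_j})^{d_j}$, so (4) gives
$$
\widetilde W=\sum_{m\neq0}(-1)^{|m|-1}\frac{A(m)}{|m|^2}\,x^mu^{|m|}.
$$
Möbius inversion of (1) gives
$$
(-1)^{|m|-1}\frac{A(m)}{|m|^2}=\sum_{e\mid m}(-1)^{|m/e|-1}\frac{N(m/e)}{e^2}.
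$$
This is the coefficient of $x^mu^{|m|}$ on the right of (5). $\blacksquare$

### 2.3. Proof of Theorem A

Give $zF[[z]]$ the topology of coefficientwise $p$-adic convergence. Then $\mathcal L=\mathcal L_{\mathfrak p}$ is a closed $\mathbb Z_p$-submodule. Framing is continuous, because by (4) each coefficient of $\widetilde W$ is a polynomial in finitely many coefficients of $W$. So it suffices to prove the theorem on a dense subset of $\mathcal L$.

Let $T\subset\mathcal O$ be the group of roots of unity of order prime to $p$. Since $F/\mathbb Q_p$ is unramified, $T$ represents all the nonzero classes of $\mathcal O/p\mathcal O$. Hence $T$ spans $\mathcal O$ over $\mathbb Z_p$. For $\zeta\in T$ we have $\varphi(\zeta)=\zeta^p$, and so
$$
(1-p^{-2}\varphi)\operatorname{Li}_2(\zeta z^d)=\sum_{p\nmid n}\frac{\zeta^nz^{dn}}{n^2}\in\mathcal O[[z]].
$$
Thus $\operatorname{Li}_2(\zeta z^d)\in\mathcal L$ for all $\zeta\in T$ and $d\ge1$.

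We claim that the finite sums
$$
\sum_j\operatorname{Li}_2(\zeta_jz^{d_j}),\qquad\zeta_j\in T,\quad d_j\ge1, \tag{6}
$$
with repetitions allowed, are dense in $\mathcal L$.

If $W=cz^d+O(z^{d+1})$ lies in $\mathcal L$, the defining condition shows that $c\in\mathcal O$. We can therefore remove this term by subtracting a $\mathbb Z_p$-linear combination of the series $\operatorname{Li}_2(\zeta z^d)$, and the difference is still in $\mathcal L$. Repeating this, we find that $W$ agrees to any prescribed order in $z$ with a finite sum $\sum_j n_j\operatorname{Li}_2(\zeta_jz^{d_j})$, where $n_j\in\mathbb Z_p$. The nonnegative integers are dense in $\mathbb Z_p$, so the claim follows.

Finally, put $x_j=\zeta_j$ in (5). By Lemma 1, the framing of (6) is an integer combination of series $\operatorname{Li}_2(\zeta u^k)$ with $\zeta\in T$, with finitely many terms for each $k$. Hence it lies in $\mathcal L$. $\blacksquare$

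**Example.** For $W=\operatorname{Li}_2(z)$ we have $A(k)=\binom{2k-1}{k}$, and $N(k)=1,1,1,2,5,13$ for $k=1,\dots,6$. For $k=2$, the eigenspace in Lemma 1 is spanned by $(v_0\wedge v_1)^*\otimes v_0v_1$.

The proof explains two features of the theorem. The square $k^2$ is the order of $G$. The sign in $u=-zY$, which matters only at $p=2$, corresponds to the determinant factor $(\Lambda^kV_1)^*$ in $M$.

## 3. Complements

### 3.1. Several variables

Let $z=(z_1,\dots,z_n)$, $\delta_i=z_i\,\partial/\partial z_i$ and $\varphi(z_i)=z_i^p$. Let $\mathcal L^{(n)}$ be the set of $W\in F[[z]]$ without constant term such that $W-p^{-2}\varphi(W)\in\mathcal O[[z]]$. For a symmetric integer $n\times n$ matrix $\kappa$, define, as in [SVW2, §4],
$$
u_i=(-1)^{\kappa_{ii}}z_i\exp\Bigl(-\sum_l\kappa_{il}\,\delta_lW\Bigr),
\qquad
W_\kappa(u)=W-\frac12\sum_{i,l}\kappa_{il}\,\delta_iW\,\delta_lW .
$$

**Theorem B.** *If $W\in\mathcal L^{(n)}$, then $W_\kappa\in\mathcal L^{(n)}$.*

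In [SVW2] this is proved when $p$ is odd or $\kappa$ is diagonal, and the remaining case is left open. The statement is a classical counterpart of [KS, Theorem 9]. Here it follows from the identity (5).

*Proof.* By the symmetry of $\kappa$, we have $dW_\kappa=\sum_i\delta_iW\,du_i/u_i$. That is, $u_i\,\partial W_\kappa/\partial u_i=\delta_iW$. Together with the definitions, this gives
$$
(W_\kappa)_{\kappa'}=W_{\kappa+\kappa'},\qquad W_{-\kappa}=-(-W)_\kappa .
$$
So the matrices $\kappa$ for which the theorem holds form an additive group. The matrices $vv^{\mathsf T}$ with $v\in\{0,1\}^n$ generate all symmetric integer matrices. We may therefore assume $\kappa=vv^{\mathsf T}$.

Each coefficient of $W_\kappa$ is a polynomial in finitely many coefficients of $W$. The density argument of §2.3 applies with monomials $z^\alpha$, ordered by total degree, in place of $z^d$. So we may also assume that $W$ is a finite sum $\sum_j\operatorname{Li}_2(\zeta_jz^{\alpha_j})$, with $\zeta_j\in T$ and $\alpha_j\ne0$.

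Put $y_j=\zeta_jz^{\alpha_j}$, $d_j=v\cdot\alpha_j$ and $Y=\prod_j(1-y_j)^{d_j}$. Then $\sum_l v_l\delta_lW=-\log Y$, so
$$
u_i=z_i(-Y)^{v_i},\qquad \zeta_ju^{\alpha_j}=y_j(-Y)^{d_j},\qquad W_\kappa=W-\tfrac12(\log Y)^2 .
$$
A term with $d_j=0$ does not affect $Y$, and it contributes $\operatorname{Li}_2(\zeta_ju^{\alpha_j})\in\mathcal L^{(n)}$ to $W_\kappa$. We may discard these terms.

In one variable, $\widetilde W=\frac12(\log Y)^2-W$, as one sees by differentiating. Thus (5), written in the independent variables $y_j=x_jz^{d_j}$, is the following identity in $\mathbb Q[[y_1,\dots,y_r]]$:
$$
\sum_j\operatorname{Li}_2(y_j)-\tfrac12(\log Y)^2
=\sum_{m\ne0}(-1)^{|m|}N(m)\operatorname{Li}_2\Bigl(\prod_j\bigl(y_j(-Y)^{d_j}\bigr)^{m_j}\Bigr).
$$
Substituting $y_j=\zeta_jz^{\alpha_j}$ gives
$$
W_\kappa=\sum_{m\ne0}(-1)^{|m|}N(m)\operatorname{Li}_2\bigl(\zeta^m\,u^{\sum_jm_j\alpha_j}\bigr).
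$$
By Lemma 1 this lies in $\mathcal L^{(n)}$. $\blacksquare$

### 3.2. Abstract coefficient rings

In [SVW2, §3] the local statement is also given with $\mathcal O$ replaced by any commutative $p$-torsion-free $\mathbb Z_{(p)}$-algebra $R$ with a Frobenius lift $\varphi$, and $F$ by $R[1/p]$. This version also follows from (5).

We use Wilkerson's theorem [W]: a torsion-free commutative ring with commuting Frobenius lifts, one for each prime, is a $\lambda$-ring with these lifts as Adams operations. Take the identity as the lift at each prime other than $p$. Then $R$ is a $\lambda$-ring with $\psi^n=\varphi^{\operatorname{ord}_pn}$. Removing leading terms as in §2.3 shows that $\mathcal L$ consists exactly of the series
$$
\sum_{d,n\ge1}\psi^n(c_d)\,\frac{z^{dn}}{n^2},\qquad c_d\in R. \tag{7}
$$

The free $\lambda$-ring on generators $c_1,c_2,\dots$ is the ring of integral symmetric functions in separate alphabets $X_1,X_2,\dots$. Here $c_d=\sum_{x\in X_d}x$, and $\psi^n$ raises each variable to the $n$-th power. Over this ring, (7) equals $\sum_d\sum_{x\in X_d}\operatorname{Li}_2(xz^d)$.

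By (5), its framing again has the form (7), with coefficients
$$
\tilde c_k=(-1)^{k-1}\sum_{|m|=k}N(m)\,x^m .
$$
These are symmetric functions by (1), and they are integral by Lemma 1. Applying the $\lambda$-ring homomorphism that sends the generators to the given $c_d\in R$ proves the statement.

## References

[E] A. I. Efimov, *Cohomological Hall algebra of a symmetric quiver*, Compositio Math. 148 (2012), 1133–1146.

[KS] M. Kontsevich and Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011), 231–352; arXiv:1006.2706.

[M] L. F. Müller, *Wolstenholme type congruences and framing of rational 2-functions*, arXiv:2104.10754.

[O] D. Oprea, *A note on the Verlinde bundles on elliptic curves*, arXiv:0709.0023.

[R1] M. Reineke, *Cohomology of quiver moduli, functional equations, and integrality of Donaldson–Thomas type invariants*, Compositio Math. 147 (2011), 943–964; arXiv:0903.0261.

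[R2] M. Reineke, *Donaldson–Thomas invariants of symmetric quivers*, arXiv:2410.03219.

[SVW1] A. Schwarz, V. Vologodsky and J. Walcher, *Framing the di-logarithm (over $\mathbb Z$)*, Proceedings of String-Math 2012; arXiv:1306.4298.

[SVW2] A. Schwarz, V. Vologodsky and J. Walcher, *Integrality of framing and geometric origin of 2-functions*, arXiv:1702.07135.

[W] C. Wilkerson, *Lambda-rings, binomial domains, and vector bundles over $\mathbb{CP}(\infty)$*, Comm. Algebra 10 (1982), 311–328.
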